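\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk*}{Remark}
\newtheorem*{quest*}{Question}
\newtheorem{quest}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CAT}{{\rm CAT(0)}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\G}{\Gamma}
\newcommand{\x}{\times}
\newcommand{\acts}{\curvearrowright}

\begin{document}

\title[Linking hyperplanes]{Linking hyperplanes in cubulations of acylindrically hyperbolic groups}
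\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deform cubulations by joining distant hyperplanes into new walls, along the translates of a finite coloured tree. This shows that every cocompactly cubulated acylindrically hyperbolic group has a proper, cocompact cubulation with a single orbit of hyperplanes. The cubulation can be chosen bald, of arbitrarily large dimension, and projectively as close as we like to any given one. Theorems of Wise and of Fioravanti--Hagen thus extend beyond hyperbolic groups, with no separability assumption.

For cocompactly cubulated virtually special groups, we deduce that the least number of orbits of hyperplanes equals the least number of orbits of irreducible factors. We also construct a lattice in a product of two square complexes for which this formula fails.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

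\section{Introduction.}

By a \emph{cubulation} of a group $G$ we mean a proper, cocompact action on a $\CAT$ cube complex. A group that has one cubulation usually has many, and it is natural to ask which features of the action are forced by $G$. One of the most basic is the number of orbits of hyperplanes.

Wise showed that, for free groups, one orbit is enough, and asked about other hyperbolic groups \cite{Wise-antenna}. Fioravanti and Hagen proved that every cocompactly cubulated hyperbolic group has an essential cubulation with one orbit of hyperplanes \cite[Theorem~A]{FH}. They bend hyperplanes inside finite covers, which are supplied by Agol's theorem \cite{Agol}. Their argument therefore needs both hyperbolicity and separability.

They also singled out the cubulations that carry no redundant cubes. A cube complex is \emph{essential} if each halfspace contains points arbitrarily far from its hyperplane, and \emph{hyperplane-essential} if each hyperplane is an essential cube complex. It is \emph{bald} if it has both properties and, in addition, distinct halfspaces at finite Hausdorff distance only occur within a direct factor $\R$. A non-elementary cocompactly cubulated hyperbolic group has infinitely many bald cubulations, unless possibly it is virtually free with finite outer automorphism group \cite[Theorem~D]{FH}. The one-orbit cubulations of \cite{Wise-antenna,FH} are in general not bald.

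In this paper we address the following.

\begin{quest*}
Which cocompactly cubulated groups have a cubulation with a single orbit of hyperplanes? When can it be taken bald?
\end{quest*}

\subsection*{Linking hyperplanes}
The essential core of a cubulation is either irreducible or a product. By rank rigidity \cite{CS}, an infinite group falls in the first case exactly when it is virtually cyclic or acylindrically hyperbolic. Our main result settles the irreducible case. We write $\ell_X(g)=\lim_k d(x,g^kx)/k$ for the stable translation length in the $\ell_1$ metric.

\begin{thmintro}\label{main}
Let $G$ be an acylindrically hyperbolic group with a cubulation $G\acts X$. Let $\epsilon>0$, let $N\geq1$, and let $\lambda$ be a positive even integer. Then there is a bald cubulation $G\acts Y$ such that:
\begin{enumerate}
\item $Y$ has a single $G$--orbit of hyperplanes;
\item $\dim Y\geq N$;
\item $(1-\epsilon)\lambda\,\ell_X(g)\leq\ell_Y(g)\leq\lambda\,\ell_X(g)$ for all $g\in G$.
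\end{enumerate}
\end{thmintro}

The theorem covers non-elementary hyperbolic groups and non-cyclic irreducible right-angled Artin groups. It also covers groups with no nontrivial finite quotient, such as a free product of two of the simple groups of Burger--Mozes \cite{BM2}. Letting $N$, $\lambda$ and $\epsilon$ vary, we obtain:

\begin{corintro}\label{cor}
Let $G$ be cocompactly cubulated and acylindrically hyperbolic. The bald cubulations of $G$ with one orbit of hyperplanes fall into infinitely many $\Out(G)$--orbits, and make any given infinite-order element arbitrarily long. Their length functions are projectively dense among the length functions of all cubulations of $G$.
\end{corintro}

This answers Questions~1--3 of \cite{FH}, and includes the virtually free groups left open there.

Our new walls are unions of old hyperplanes, as in Wise's cubical small cancellation theory \cite{Wise-qch}, although we take no quotient. We choose a large finite tree in $X$ whose translates have small overlaps, and we colour every hyperplane that crosses it. Hyperplanes of the same colour in the same translate are declared to be \emph{linked}. Each class of the resulting equivalence relation defines a wall, by counting crossings modulo~$2$. The tree plays a role similar to that of the antennae in \cite{Wise-antenna}.

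The main difficulty is hyperplane-essentiality. If a hyperplane of one wall passes between two linked hyperplanes of another, the two walls cross, and in general they do so inessentially. We prevent this by making every two colours interlace in both ways somewhere in the tree. At the same time, a random choice of the remaining colours ensures that a single geodesic sees almost no repetitions. This keeps the metric nearly unchanged.

\subsection*{Products}
For a product there is an evident obstruction: a cubulation has at least as many orbits of hyperplanes as it has orbits of irreducible factors. For a large class of groups, it is the only one.

\begin{thmintro}\label{products}
Let $G$ be cocompactly cubulated, and virtually a direct product of groups that are infinite cyclic or acylindrically hyperbolic. This holds, for instance, if $G$ is cocompactly cubulated and virtually compact special.

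The least number of orbits of hyperplanes in a cubulation of $G$ equals the least number of orbits of irreducible factors in an essential cubulation of $G$. It is attained by a bald cubulation, which can have arbitrarily large dimension unless $G$ is virtually abelian.
\end{thmintro}

Bald cubulations of virtually abelian groups are standard tilings of $\R^n$ \cite[\S4.2]{FH}. So a cocompactly cubulated, virtually compact special group acts geometrically on infinitely many non-isomorphic bald complexes exactly when it is not virtually abelian. This addresses \cite[Question~4]{FH}.

Theorems~\ref{main} and~\ref{products} suggest that one orbit of hyperplanes should suffice whenever $G$ permutes the factors of an essential cubulation transitively. This is false.

\begin{thmintro}\label{counter}
There are an essential, irreducible $\CAT$ square complex $X$ and a cubulation $\G\acts X\x X$ exchanging the two factors, such that every cubulation of $\G$ has at least two orbits of hyperplanes.
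\end{thmintro}

\begin{rmk*}[Strategy of the proof of Theorem~\ref{counter}]
We assemble $\G$ from several copies of one lattice in a product of trees. That lattice is obtained by enlarging a presentation, as in \cite{BM2}. For other lattices in products with factors that are not trees, see \cite{Hughes,AL}. As in \cite[Proposition~C]{FH}, superrigidity shows that hyperplane-stabilisers virtually contain a vertex-stabiliser of one factor. We then prove that such subgroups are very constrained, in the spirit of the results on open subgroups in \cite{CDM,CM}.
\end{rmk*}

\subsection*{Further questions}
We do not have a criterion that covers all lattices with non-discrete projections.

\begin{quest}
Which such lattices have a cubulation with one orbit of hyperplanes?
\end{quest}

\begin{quest}
In Theorem~\ref{main}, can~(1) and baldness be achieved with $\dim Y$ bounded in terms of $\dim X$?
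\end{quest}

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects background. We prove Theorem~\ref{main} in Section~\ref{sec:linking}, and Theorems~\ref{products} and~\ref{counter} in Section~\ref{sec:products}.

\section{Preliminaries.}\label{sec:prelim}

\subsection{$\CAT$ cube complexes.}\label{sec:ccc}
Let $X$ be a finite-dimensional $\CAT$ cube complex, with $\ell_1$ metric $d$. We write $N(w)$ for the carrier of a hyperplane $w$. A hyperplane \emph{crosses} a subcomplex if it is dual to one of its edges. If $u,v$ cross a connected subcomplex, then so does every hyperplane separating $u$ from $v$.

Disjoint hyperplanes are \emph{strongly separated} if no hyperplane is transverse to both. An automorphism \emph{skewers} $w$ if one of its powers takes a halfspace of $w$ properly into itself. An automorphism with unbounded orbits has a power with a combinatorial axis \cite{Haglund}. It therefore skewers some hyperplanes, and has finitely many orbits of these.

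For a set of vertices $A$, let $J(A)$ be the set of vertices on geodesics with endpoints in $A$. The convex hull of $A$ has vertex set $J^{\dim X}(A)$ \cite[Lemma~6.4]{Bow}. The median is $1$--Lipschitz in each variable. Hence, if $J(A)$ lies in a bounded neighbourhood of $A$, so does the convex hull.

The \emph{essential core} of a cubulation is obtained by collapsing the inessential hyperplanes. It is an essential cubulation with the same length function, and it is canonically a product of irreducible factors \cite[Propositions~3.5 and~2.6]{CS}. We call a space quasi-isometric to $\R$ a \emph{quasi-line}.

\begin{prop}[Caprace--Sageev]\label{CS}
Let $G$ act cocompactly on a locally finite, unbounded, essential, irreducible $\CAT$ cube complex $X$ that is not a quasi-line. Then $G$ has no finite orbit in $\partial_\infty X$. Moreover, there are a halfspace $\h$ and a contracting isometry $g\in G$ such that $g\h\subsetneq\h$ and the hyperplanes of $\h$ and $g\h$ are strongly separated.
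\end{prop}

This combines Corollary~4.9, Proposition~5.1, Lemma~6.2 and the Double Skewering Lemma of \cite{CS}. In the other direction, acylindrically hyperbolic groups contain Morse elements \cite{Sisto}, so their essential cubulations are irreducible.

Finally, we recall Sageev's construction \cite{Sag95,HrW}. A \emph{wall} on a $G$--set is a partition into two nonempty \emph{sides}. Two walls are \emph{transverse} if each side of one meets each side of the other. Consider a $G$--invariant family of walls, finitely many of which separate any two points. It yields an action on a $\CAT$ cube complex $Y$ and an equivariant map $\iota$ from the set to $Y^{(0)}$. Hyperplanes of $Y$ correspond to walls, compatibly with sides and transversality, and $d(\iota x,\iota y)$ counts the walls separating $x$ from $y$. If there are only finitely many orbits of finite pairwise-transverse families, then $G\acts Y$ is cocompact. In that case each hyperplane is cocompact under its stabiliser \cite[\S2.3]{FH}.

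\subsection{The contact graph.}
The \emph{contact graph} $\cC$ has the hyperplanes of $X$ as vertices, two being adjacent if their carriers meet. We denote its metric by $\rho$. It is hyperbolic \cite{Hagen}. Fix $\delta\geq1$ such that triangles in $\cC$ are $\delta$--thin and Gromov products satisfy
\[(u\cdot w)_x\geq\min\{(u\cdot v)_x,(v\cdot w)_x\}-\delta,\qquad 0\leq\rho(x,[u,w])-(u\cdot w)_x\leq\delta.\]

\begin{lem}\label{contact}
Let $u,v$ be hyperplanes.
\begin{enumerate}
\item Every path in $\cC$ from $u$ to $v$ passes within $1$ of each hyperplane separating $u$ from $v$.
\item Every point of a geodesic $[u,v]$ is within $3$ of $u$, of $v$, or of a hyperplane separating them.
\end{enumerate}
\end{lem}
\begin{proof}
The carriers of the vertices of a path have connected union, so a separating hyperplane crosses one of them. This proves~(1). The hyperplanes dual to a shortest path from $N(u)$ to $N(v)$ separate $u$ from $v$, and form a path in $\cC$ joining $u$ to $v$. By~(1), this path stays within $1$ of $[u,v]$. Its nearest points on $[u,v]$ move by at most $3$ at each step, which gives~(2).
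\end{proof}

\begin{prop}\label{free}
In the setting of Proposition~\ref{CS}, suppose that the action is proper. Then $G$ is acylindrically hyperbolic. If $G$ has no nontrivial finite normal subgroup, it contains a free subgroup $F$ of rank $2$ such that, for $o\in\cC$:
\begin{enumerate}
\item the map $f\mapsto fo$ is a quasi-isometric embedding $F\to\cC$;
\item for each $s\geq0$, the $s$--neighbourhoods of $Fo$ and $gFo$ intersect in a set whose diameter is bounded independently of $g\in G-F$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $g$ and $\h$ from Proposition~\ref{CS}, and let $w$ bound $\h$. A path in $\cC$ from $w$ to $g^kw$ contains, for each $0<i<k$, a hyperplane equal or transverse to $g^iw$. These hyperplanes are distinct by strong separation, so $g$ is loxodromic on $\cC$.

Fix $s$, let $k$ be large, and suppose that $h\in G$ moves both $w$ and $g^kw$ by at most $s$. By Lemma~\ref{contact}(1), the hyperplanes $g^iw$ and $g^{i+1}w$, for $i=\lfloor k/2\rfloor$, separate $hw$ from $hg^kw$. So $h^{-1}$ takes this pair into the finite set of hyperplanes separating $w$ from $g^kw$. The stabiliser of a strongly separated pair fixes a vertex, namely the gate-projection of one carrier to the other, and is thus finite. Hence there are finitely many such $h$, and $g$ is a WPD element.

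As $G$ is not virtually cyclic, its action on $\cC$ is non-elementary \cite[Proposition~6]{BF} and $G$ is acylindrically hyperbolic \cite{Osin}. Abbott and Hull proved that, for a non-elementary action with a loxodromic WPD element and no nontrivial finite normal subgroup, a random $2$--generated subgroup is free of rank $2$ and satisfies~(1) and~(2). See \cite[Theorems~1.1 and~1.9]{AH}, with $H$ trivial; the acylindrical case is due to Maher--Sisto \cite{MS}.
\end{proof}

\section{Linking hyperplanes.}\label{sec:linking}

\subsection{A reduction.}
Let $G$, $X$ and $\lambda$ be as in Theorem~\ref{main}. Let $K$ be the maximal finite normal subgroup of $G$ \cite[Theorem~2.24]{DGO}.

\begin{lem}\label{reduction}
There is an essential, irreducible cubulation of $G$ on which $K$ acts trivially and whose length function is $\lambda\ell_X$.
\end{lem}
\begin{proof}
Subdivide every edge of $X$ into $\lambda$ edges. Since $\lambda$ is even, barycentres of cubes become vertices, so the set $M$ of $K$--fixed vertices is nonempty. It is a $G$--invariant median subalgebra. Thus $M$ is the vertex set of a $\CAT$ cube complex \cite{Roller}, whose hyperplanes are the walls induced on $M$ by those of $X$ \cite[Lemma~6.5]{Bow}.

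Adjacent points of $M$ are uniformly close in $X$. Indeed, if $x,y\in M$ are far apart, choose $z\in M$ near the midpoint of a geodesic joining them; the median of $x,y,z$ is then a point of $M$ strictly between $x$ and $y$. So the new complex is locally finite and is a cubulation of $G$, on which $K$ acts trivially.

Subdivide each of its hyperplanes into as many parallel copies as there are hyperplanes of $X$ inducing it. This restores the distances between points of $M$. Finally, pass to the essential core.
\end{proof}

From now on, we assume that $X$ is essential and irreducible and, replacing $G$ by $G/K$, that $K$ is trivial. Let $F=\langle a,b\rangle$ be given by Proposition~\ref{free}. Fix a finite connected subcomplex $B\subseteq X$ that meets $aB$ and $bB$, and contains a translate of every edge and every square of $X$.

The construction depends on a large integer $L$. Constants implicit in $O(\cdot)$ are independent of $L$.

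\subsection{The template.}
Set $n=L^3$, and let $h$ be least with $2^h\geq2n^2$. We define a subtree $\Sigma$ of the Cayley tree of $F$. Start from the rooted binary tree of depth $h$, and replace each edge with a path of length between $L$ and $2L$, called a \emph{branch}. The result has $O(L^7)$ vertices, and $2^h$ of its branches are \emph{terminal}.

Direct all edges away from the root. Put $k=\lceil8\log_2L\rceil$, and label each branch by a concatenation of \emph{blocks} of the form
\[x\,baab\,y_1b\,y_2b\cdots y_kb,\qquad x,y_1,\dots,y_k\in\{a,b\}.\]
We use each word $y_1\cdots y_k$ at most once, and we make the two branches leaving a vertex start with different letters. Reading labels from the root embeds this tree in the Cayley tree of $F$. Its image is $\Sigma$.

For a subtree $\sigma\subseteq\Sigma$, let $\sigma B$ be the union of the $fB$ over the vertices $f\in\sigma$. This subcomplex is connected. Let $S$ be the set of hyperplanes crossing $\Sigma B$. We call the sets $gS$, for $g\in G$, \emph{templates}. A template contains every hyperplane that separates two of its elements. By Lemma~\ref{contact}(2), a geodesic of $\cC$ with endpoints in $gS$ stays within $3$ of $gS$.

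For $u\in S$, choose a vertex $p(u)\in\Sigma$ such that $u$ crosses $p(u)B$. The fibres of $p$ have size $O(1)$, and two choices of $p(u)$ are at distance $O(1)$. By Proposition~\ref{free}(1), there is $C$, independent of $L$, such that
\begin{equation}\label{qi}
C^{-1}d_\Sigma(p(u),p(v))-C\leq\rho(u,v)\leq Cd_\Sigma(p(u),p(v))+C.
\end{equation}
Set $r=2\delta+3$.

\begin{lem}[Small overlaps]\label{overlap}
There is $P=O(\log L)$, with $P\geq10\delta$, such that for $g\neq g'$ the $r$--neighbourhoods of $gS$ and $g'S$ intersect in a set of diameter at most $P$.
\end{lem}
\begin{proof}
We can assume that $g'=1$. If $g\notin F$, apply Proposition~\ref{free}(2). Suppose that $g\in F-\{1\}$. Two points of the intersection give vertices of $\Sigma$ within $O(1)$ of $g\Sigma$. The segment joining them lies in $\Sigma\cap g\Sigma$, apart from $O(1)$ edges. By~\eqref{qi}, it suffices to show that segments of $\Sigma\cap g\Sigma$ have length $O(k)$.

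Such a segment is the union of at most two directed paths. If a directed path $\alpha\subseteq\Sigma\cap g\Sigma$ has length at least $2(2k+5)$, it contains a whole block of $\Sigma$. The path $g^{-1}\alpha\subseteq\Sigma$ has the same label. The subword $aa$ only occurs in the $baab$ part of a block, and the letters following it identify that block. So $g$ fixes a vertex of the Cayley tree, a contradiction.
\end{proof}

Thinness of triangles and quadrilaterals now gives two facts.
\begin{enumerate}
\item[(O1)] If $u,v\in gS$ and $v,w\in g'S$, with $g\neq g'$, then $(u\cdot w)_v\leq P$.
\item[(O2)] Let $u,v\in gS$ lie within $4P$ of points $u',v'$ of a geodesic $c\subseteq\cC$. Then the part of $c$ between $u'$ and $v'$, shortened by $5P$ at each end, lies in the $r$--neighbourhood of $gS$.
\end{enumerate}

Set $R=L/(5C)$, so that $P/R\to0$ as $L\to\infty$. For a segment $\sigma\subseteq\Sigma$, let $S_\sigma$ be the set of $u\in S$ with $d_\Sigma(p(u),\sigma)\leq L$.

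\begin{lem}[Colouring]\label{colouring}
For large $L$, we can colour $S$ with the colours $1,\dots,n$ so that:
\begin{enumerate}
\item distinct hyperplanes of the same colour are at $\rho$--distance at least $R$;
\item for all colours $i\neq j$, there are hyperplanes $u,u'$ of colour $i$ that are at $\rho$--distance at least $R$ from all those of colour $j$, and are separated by exactly one hyperplane of colour $j$;
\item every hyperplane of $X$ has a translate in $S$ of colour $1$;
\item for every segment $\sigma$, only $O(1)$ elements of $S_\sigma$ share their colour with another element of $S_\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
We first prescribe some colours. Reserve a different terminal branch for each ordered pair of distinct colours, and for each $G$--orbit of hyperplanes. On each reserved branch, let $f_1,f_2,f_3$ be the vertices at distances $\lfloor L/4\rfloor,\lfloor L/2\rfloor,\lfloor3L/4\rfloor$ from its start.

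On the branch of an orbit, give colour $1$ to one hyperplane of that orbit crossing $f_2B$. On the branch of $(i,j)$, give colour $i$ to a hyperplane $u$ crossing $f_1B$ and to a hyperplane $u'$ crossing $f_3B$. By the Morse lemma and Lemma~\ref{contact}(2), some $v$ separating $u$ from $u'$ has $p(v)$ within $O(1)$ of $f_2$. Give $v$ colour $j$.

Colour the remaining hyperplanes one at a time. The colour of $t$ is chosen uniformly at random among those not yet given to any $t'$ with $d_\Sigma(p(t),p(t'))\leq L$. This excludes $O(L)$ colours, so at least $n/2$ are available.

Property~(3) is clear. Distinct hyperplanes of the same colour have positions at distance at least $L/4-O(1)$, so~\eqref{qi} gives~(1). On the branch of $(i,j)$, every hyperplane of colour $j$ other than $v$ has position at distance at least $L/2-O(1)$ from $[f_1,f_3]$. Every hyperplane separating $u$ from $u'$ crosses $[f_1,f_3]B$. Since $p(v)$ is at distance $L/4-O(1)$ or more from $p(u)$ and $p(u')$, we obtain~(2).

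It remains to arrange~(4). The $L$--neighbourhood of a segment $\sigma$ meets $O(\log L)$ branches, of which $O(1)$ are terminal. So $S_\sigma$ has $O(L\log L)$ elements, of which $O(1)$ were prescribed. Call a randomly coloured element of $S_\sigma$ a \emph{repeat} if it receives a colour already present in $S_\sigma$. Conditionally on all earlier choices, this has probability at most $2|S_\sigma|/n$. The probability of at least $30$ repeats is thus at most
\[\left(2|S_\sigma|^2/n\right)^{30}=O\!\left((\log L)^{60}L^{-30}\right).\]
There are $O(L^{14})$ segments. So, with positive probability, each $S_\sigma$ has fewer than $30$ repeats, and then~(4) holds.
\end{proof}

We fix such a colouring and transport it to each template $gS$ by $g$.

\subsection{The walls.}
Two distinct hyperplanes are \emph{linked in $gS$} if they lie in $gS$ and have the same colour there. A \emph{class} is an equivalence class of the relation on hyperplanes generated by being linked in some template. The group $G$ permutes the classes, and does so transitively by Lemma~\ref{colouring}(3).

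Each class $W$ defines a wall on $X^{(0)}$: two vertices are on the same side if an even number of hyperplanes of $W$ separate them. The endpoints of an edge dual to a hyperplane of $W$ are separated by this wall and by no other. So distinct classes give distinct walls.

\begin{defn}
A sequence $w_0,g_1,w_1,\dots,g_m,w_m$ is \emph{admissible} if $w_{i-1},w_i\in g_iS$ for all $i$, consecutive $g_i$ are distinct, and $\rho(w_{i-1},w_i)\geq R$ for $1<i<m$. It is a \emph{chain} if, moreover, $w_{i-1}$ and $w_i$ are linked in $g_iS$ for every $i$.
\end{defn}

A shortest sequence of links between two hyperplanes is a chain. Every hyperplane lies in at least two templates, since $S$ contains several of its translates. Every colour is used at least twice. Hence chains can be prolonged indefinitely in both directions.

\begin{lem}\label{admissible}
In an admissible sequence, $(w_0\cdot w_m)_{w_i}\leq2P$ for $0<i<m$. In particular, $w_i$ is within $3P$ of every geodesic $[w_0,w_m]$, and
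\[\rho(w_0,w_m)\geq\rho(w_0,w_i)+\rho(w_i,w_m)-4P.\]
For a chain, we have $\rho(w_0,w_m)\geq mR/2$.
\end{lem}
\begin{proof}
We show by induction that $(w_0\cdot w_{i+1})_{w_i}\leq P+\delta$. For $i=1$, this follows from~(O1). For $1<i<m$, the inductive hypothesis gives $(w_0\cdot w_{i-1})_{w_i}\geq R-P-\delta$. Since $(w_{i-1}\cdot w_{i+1})_{w_i}\leq P$ by~(O1), hyperbolicity gives the claim.

If $i+1<m$, the claim for the reversed sequence yields $(w_m\cdot w_{i+1})_{w_i}\geq R-P-\delta$. Hence $(w_0\cdot w_m)_{w_i}\leq P+2\delta$. The remaining statements follow.
\end{proof}

\begin{lem}\label{onecolour}
If a class $W$ meets $gS$, then $W\cap gS$ is the set of hyperplanes of one colour in $gS$.
\end{lem}
\begin{proof}
Otherwise, take a shortest chain $w_0,g_1,\dots,w_m$ whose ends have different colours in $gS$. Minimality gives $g_1\neq g$. So $w_m,g,w_0,g_1,\dots,w_m$ is admissible, and $\rho(w_0,w_m)=(w_m\cdot w_m)_{w_0}\leq2P$. This contradicts $\rho(w_0,w_m)\geq R/2$.
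\end{proof}

The next two lemmas show that walls can only cross essentially. Note that, if $\rho(w,W')\geq2$, then the vertices of $N(w)$ all lie on one side of the wall $W'$.

\begin{lem}\label{deep}
Let $W\neq W'$ be classes meeting a common template. Then each side of $W'$ contains hyperplanes of $W$ at arbitrarily large $\rho$--distance from $W'$. In particular, the two walls are transverse.
\end{lem}
\begin{proof}
We can assume that the template is $S$. Let $i\neq j$ be the colours of $W$ and $W'$ in $S$, and take $u,u'$ from Lemma~\ref{colouring}(2). Choose an infinite chain $u=w_0,g_1,w_1,\dots$ with $g_1\neq1$.

Let $w'\in W'$. Take a shortest chain, possibly trivial, from some $w'_0\in W'\cap S$ to $w'$. Its first link is not in $S$, and $\rho(u,w_0')\geq R$. So, for $m\geq1$, the sequence
\[w_m,\dots,g_1,u,1,w_0',\dots,w'\]
is admissible. Lemma~\ref{admissible} gives $\rho(u,w')\geq R-4P$ and $(w_m\cdot w')_u\leq2P$. It follows that
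\[\rho(w_m,w')\geq mR/2,\qquad\rho(w',[u,w_m])\geq(u\cdot w_m)_{w'}\geq R-6P>1.\]
By Lemma~\ref{contact}(1), $w'$ does not separate $u$ from $w_m$. So the $w_m$ lie on the same side of $W'$ as $u$, and $\rho(w_m,W')\to\infty$.

The same argument applies to $u'$. All hyperplanes separating $u$ from $u'$ lie in $S$ and, by Lemma~\ref{onecolour}, exactly one of them belongs to $W'$. Hence $u$ and $u'$ are on opposite sides of $W'$. Both $N(u)$ and $N(u')$ meet both sides of $W$, so the walls are transverse.
\end{proof}

\begin{lem}\label{nested}
If no template meets both $W$ and $W'$, the two walls are not transverse.
\end{lem}
\begin{proof}
By the choice of $B$, any two transverse hyperplanes lie in a common template. So the hyperplanes of $W$ are disjoint from those of $W'$. Moreover, no hyperplane of one class separates two linked hyperplanes of the other. Thus each $w\in W$ bounds a halfspace $\h(w)$ disjoint from all hyperplanes of $W'$. Define $\h(w')$ similarly for $w'\in W'$. We have $\h(w)\cap\h(w')=\emptyset$ for all $w$ and $w'$.

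The vertices outside $\bigcup_w\h(w)$ all lie on one side of $W$, so the other side is contained in $\bigcup_w\h(w)$. Likewise, a side of $W'$ is contained in $\bigcup_{w'}\h(w')$. These two sides are disjoint.
\end{proof}

\subsection{The dual cube complex.}
Let $Y$ be dual to the walls just defined, and let $\iota\colon X^{(0)}\to Y^{(0)}$ be the associated map.

\begin{lem}\label{length}
For all vertices $x,y\in X$, we have
\[(1-O(1/L))\,d(x,y)\leq d(\iota x,\iota y)\leq d(x,y).\]
\end{lem}
\begin{proof}
The upper bound is clear. Call a hyperplane separating $x$ from $y$ \emph{bad} if another hyperplane of its class also separates them. It suffices to show that the number of bad hyperplanes is $O(d(x,y)/L)$.

Let $c\subseteq\cC$ be a geodesic between the first and last hyperplanes crossed by a geodesic from $x$ to $y$. It has length at most $d(x,y)$. Every hyperplane separating $x$ from $y$ either meets one of these two or separates them, so it is within $1$ of $c$. Call $g\in G$ \emph{active} if two hyperplanes linked in $gS$ both lie within $4P$ of $c$.

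Let $w_0$ be bad, and take a chain $w_0,g,w_1,\dots,w_m$ ending at another hyperplane separating $x$ from $y$. By Lemma~\ref{admissible}, $w_1$ is within $4P$ of $c$. So $w_0$ belongs to a linked pair witnessing that $g$ is active.

Fix an active $g$, and let $A$ be the set of elements of $gS$ within $4P$ of $c$. Choose $u,v\in A$ whose nearest points on $c$ are outermost. Then $A$ lies within $O(P)$ of $[u,v]$. By the Morse lemma and~\eqref{qi}, we get $A\subseteq gS_\sigma$ for the segment $\sigma=[p(g^{-1}u),p(g^{-1}v)]$. By Lemma~\ref{colouring}(4), the element $g$ accounts for $O(1)$ bad hyperplanes.

By~(O2), each active $g$ determines a subsegment of $c$, of length at least $R-O(P)$, in the $r$--neighbourhood of $gS$. By Lemma~\ref{overlap}, two such subsegments overlap in length at most $P$. So there are at most $2d(x,y)/R$ active elements.
\end{proof}

Let $\Hull(W)$ be the convex hull of the union of the carriers $N(w)$, $w\in W$.

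\begin{lem}\label{hull}
The subcomplex $\Hull(W)$ lies in a bounded neighbourhood of $\bigcup_{w\in W}N(w)$.
\end{lem}
\begin{proof}
Consider a chain $w_0,g_1,\dots,w_m$ in $W$, and a vertex $z$ on a geodesic from $x\in N(w_0)$ to $y\in N(w_m)$. By Section~\ref{sec:ccc}, it is enough to show that $d(z,N(w_i))\leq2|S|$ for some $i$.

For $1\leq i\leq m$, Lemma~\ref{contact}(2) gives a hyperplane $t_i\in g_iS$ that separates $w_{i-1}$ from $w_i$ and is at $\rho$--distance at least $R/3$ from both. Let $\h_i^-\supseteq w_{i-1}$ and $\h_i^+\supseteq w_i$ be its halfspaces. Consider the connected subcomplexes
\[A_i^-=\bigcup_{j<i}N(w_j)\cup\bigcup_{j<i}g_j\Sigma B,\qquad A_i^+=\bigcup_{j\geq i}N(w_j)\cup\bigcup_{j>i}g_j\Sigma B.\]
If $j<i$ and $s\in g_jS$, the sequence $s,g_j,w_j,\dots,w_{i-1},g_i,t_i$ is admissible, so $\rho(s,t_i)\geq R/3-4P$. Hence every hyperplane crossing $A_i^-$ is at $\rho$--distance at least $2$ from $t_i$, and is therefore contained in $\h_i^-$. Symmetrically, every hyperplane crossing $A_i^+$ is contained in $\h_i^+$.

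Let $i$ be the largest index with $z\in\h_i^+$, or $i=0$ if there is none. Let $u$ separate $z$ from $N(w_i)$. At least one of $x,y$ lies on the same side of $u$ as $z$.

Suppose that $x$ does. Then $i\geq1$, and $u$ crosses the connected subcomplex $A_i^-\cup g_i\Sigma B$, which contains $x$ and meets $N(w_i)$. Since $z$ and $N(w_i)$ both lie in $\h_i^+$, the hyperplane $u$ is not contained in $\h_i^-$. So $u\in g_iS$. If instead $y$ does, then $i<m$ and $z\in\h_{i+1}^-$, and the same argument gives $u\in g_{i+1}S$. Thus $d(z,N(w_i))\leq2|S|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We check that $Y$ has the required properties when $L$ is large. It has a single orbit of hyperplanes, and Lemmas~\ref{reduction} and~\ref{length} give~(3). By Lemmas~\ref{onecolour} and~\ref{deep}, the $n$ colours of $S$ give $n$ pairwise-transverse walls. So $\dim Y\geq L^3$.

\smallskip
\textbf{The action is proper and cocompact.} There is one orbit of classes, so the bound in Lemma~\ref{hull} is uniform. Hence each vertex of $X$ lies in finitely many of the sets $\Hull(W)$.

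If $W,W'$ are transverse, then $W$ has hyperplanes on both sides of $W'$, by Lemmas~\ref{nested} and~\ref{deep}. A geodesic between their carriers contains an edge dual to a hyperplane of $W'$. So $\Hull(W)$ meets $\Hull(W')$. By Helly's property, the hulls of any finite pairwise-transverse family share a vertex. Since $G\acts X$ is cocompact, there are finitely many orbits of such families, and $G\acts Y$ is cocompact. Lemma~\ref{length} shows that it is proper.

\smallskip
\textbf{$Y$ is essential and hyperplane-essential.} Write $\widehat W$ for the hyperplane of $Y$ corresponding to $W$. The map $\iota$ takes edges dual to hyperplanes of $W$ to edges dual to $\widehat W$. As $\Stab(W)$ acts cocompactly on $\widehat W$, the image of these edges is coarsely dense in $\widehat W$. By Lemma~\ref{length}, vertices of $X$ far from all hyperplanes of $W$ are thus mapped far from $\widehat W$.

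Lemmas~\ref{nested} and~\ref{deep} now show that, whenever $\widehat W$ and $\widehat W'$ are transverse, $\widehat W$ has points on both sides of $\widehat W'$ arbitrarily far from it. So $Y$ is hyperplane-essential. Every hyperplane is transverse to another one, so $Y$ is also essential.

\smallskip
\textbf{$Y$ is bald.} Suppose that two distinct halfspaces are at finite Hausdorff distance. Since $Y$ is essential and hyperplane-essential, they are nested. So there are distinct, non-transverse classes $W,W'$ such that $\widehat W$ lies in a bounded neighbourhood of $\widehat W'$. Then $W$ lies in a bounded neighbourhood of $W'$ in $\cC$.

Take a bi-infinite chain $\dots,w_0,g_1,w_1,\dots$ in $W$. Choose $w'_\pm\in W'$ at uniformly bounded distance from $w_{\pm m}$. For large $m$, a geodesic $c=[w'_-,w'_+]$ passes within $4P$ of $w_0$ and $w_1$. By~(O2), it has a subsegment $c_0$ of length at least $R-O(P)$ in the $r$--neighbourhood of $g_1S$.

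Now take a chain from $w'_-$ to $w'_+$. Its hyperplanes lie within $3P$ of $c$. The subsegments between the nearest points to consecutive ones have length at least $R-6P$, and they cover $c$. One of them contains the midpoint of $c_0$, and so overlaps $c_0$ in length at least $R/2-O(P)$. By~(O2) and Lemma~\ref{overlap}, the corresponding template is $g_1S$. Thus $W$ and $W'$ meet a common template, and are transverse by Lemma~\ref{deep}. This is a contradiction.
\end{proof}

\section{Products.}\label{sec:products}

\subsection{Virtual direct products.}
An essential cubulation has \emph{discrete projections} if the stabiliser of each irreducible factor $V$ has discrete image in $\Aut(V)$.

\begin{lem}\label{discrete}
Let $G$ be virtually a direct product of infinite cyclic and acylindrically hyperbolic groups. Then every essential cubulation $G\acts X$ has discrete projections.
\end{lem}
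\begin{proof}
Write $X=E\x X_1\x\dots\x X_k$, where $E$ is the product of the factors that are quasi-lines and the $X_j$ are the other irreducible factors. Choose a finite-index subgroup $G_0=\Z^m\x G_1\x\dots\x G_s$ preserving all factors, with each $G_i$ acylindrically hyperbolic.

By Proposition~\ref{CS}, $G_0$ fixes no point of $\partial_\infty X_j$. Monod's splitting theorem \cite[Corollary~10]{Monod} then gives an invariant convex subspace of $X_j$ that splits equivariantly as a product, with one factor for each of $\Z^m,G_1,\dots,G_s$. As $G_0$ contains a contracting isometry of $X_j$, exactly one of these groups has unbounded orbits in $X_j$. It is not $\Z^m$, since the endpoints of a central hyperbolic isometry would be fixed by $G_0$.

Let $\Pi_i$ be the product of those $X_j$ on which $G_i$ is unbounded. Then $G_i$ acts cocompactly on $\Pi_i$. A vertex-stabiliser of this action is commensurated in $G_i$. It acts properly on $E$, which has polynomial growth. Infinite commensurated subgroups of $G_i$ are acylindrically hyperbolic \cite[Corollary~1.5]{Osin}, so this stabiliser is finite. Hence $G_i\acts\Pi_i$ is a cubulation, and $\Pi_i$ is a single factor, which we call $X_i$.

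It follows that the $G_0$--stabiliser of a vertex of $X_1\x\dots\x X_k$ is commensurable with $\Z^m$. So $\Z^m$ acts cocompactly on $E$.

In the automorphism group of a locally finite complex, the centraliser of a cocompact subgroup is discrete. Thus $G_0$, which centralises $\Z^m$, has discrete image on each factor of $E$. On $X_i$, the product of the direct factors other than $G_i$ has discrete image and bounded orbits, hence finite image. So $G_0$ has discrete image there too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{products}]
First, let $G_0$ act freely and cocompactly on $X$ with special quotient. Passing to a finite-index subgroup and to the essential core, we can assume that $X$ is essential and that $G_0$ preserves its factors. If $g\in G_0$ fixes a vertex of a factor $V$, then it fixes all edges of $V$ at that vertex. Otherwise a hyperplane of the quotient would self-intersect or directly self-osculate, which specialness forbids \cite{HW}. So $g$ acts trivially on $V$. Hence the projections are discrete, and $G_0$ has finite index in their product. Each projection is virtually cyclic or, by Proposition~\ref{free}, acylindrically hyperbolic. This proves the claim about virtually special groups.

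A cubulation has at least as many orbits of hyperplanes as its essential core has orbits of factors. Conversely, let $G\acts X$ be an essential cubulation. Choose a factor $V$ in each orbit, with stabiliser $G_V$. By Lemma~\ref{discrete}, the image $\overline G_V\leq\Aut(V)$ acts properly and cocompactly on $V$.

If $V$ is a quasi-line, then $\overline G_V$ maps onto $\Z$ or $D_\infty$ with finite kernel. It thus acts on the standard line $Y_V=\R$ with one orbit of edges. Otherwise, let $\overline G_V\acts Y_V$ be provided by Theorem~\ref{main}. Induce the action of $G_V$ to an action of $G$ on a product of $[G:G_V]$ copies of $Y_V$. Let $Y$ be the product of these complexes over the chosen $V$.

The subgroup of $G$ preserving all factors of $X$ maps to the product of all the projections with finite kernel and finite-index image. Its action on $Y$ factors through this map, so $G\acts Y$ is a cubulation. It has one orbit of hyperplanes for each chosen $V$, and it is bald because its factors are. If $G$ is not virtually abelian, some $V$ is not a quasi-line, and $\dim Y_V$ can be taken arbitrarily large.
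\end{proof}

\subsection{A lattice that needs two orbits.}
Let $\theta$ be the graph with two vertices and $q$ edges joining them, labelled by $\Z/q$. Let $o$ be one of its vertices, and let $T$ be its universal cover, with a base vertex over $o$.

\begin{lem}\label{base}
For large $q$, there is a square complex $Z$, with universal cover $T\x T$ and a combinatorial map onto $[0,1]^2$, such that:
\begin{enumerate}
\item the preimage of each side of $[0,1]^2$ is isomorphic to $\theta$;
\item an involution of $Z$ covers the reflection $(s,t)\mapsto(t,s)$;
\item the fundamental group of the left side acts on the first factor $T$ transitively on each sphere about the base vertex.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A,A'$ be finite sets, and partition $A\x A'$ into sets $\{a_1,a_2\}\x\{b_1,b_2\}$, where $a_1=a_2$ and $b_1=b_2$ are allowed. Consider the group generated by involutions indexed by $A\sqcup A'$, with the corresponding relations $a_1b_1a_2b_2=1$. It acts simply transitively on the vertices of a product of trees $T_A\x T_{A'}$, and $b_1$ exchanges the edges $a_1,a_2$ at the base vertex of $T_A$. For some such partitions, $\langle A'\rangle$ has infinite image in $\Aut(T_A)$. See \cite{LLM,Radu} for these facts. Fix one such partition.

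Embed $A\sqcup A'$ in $\Z/q$, with distinct elements at cyclic distance at least $10$. Partition $\Z/q\x\Z/q$ using:
\begin{itemize}
\item the given partition of $A\x A'$, and its transpose on $A'\x A$;
\item the sets $\{t+1,t+2\}\x\{t\}$ and their transposes, for $t\in\Z/q$;
\item singletons for the remaining pairs.
\end{itemize}
This defines a group $\Delta$ acting on $T\x T$, normalised by the exchange of the factors. Its projection to the first factor is non-discrete.

The generator $t$ from the second copy of $\Z/q$ permutes the edges at the base vertex of the first tree by $\tau_t=(t+1\ \ t+2)\,\sigma_t$. Here $\sigma_t$ is supported in $A\cup A'$, and is trivial unless $t\in A\cup A'$. In the latter case, $\tau_{t+1}=(t+2\ \ t+3)$ and $\tau_t\tau_{t+1}\tau_t^{-1}=(t+1\ \ t+3)$. So the $\tau_t$ generate $\mathrm{Sym}(q)$.

A closed, non-discrete, vertex-transitive subgroup of $\Aut(T)$ whose local action contains $\mathrm{Alt}(q)$, with $q\geq6$, has a simple finite-index subgroup whose vertex-stabilisers are transitive on spheres. See \cite[\S2]{Radu}, which builds on \cite[\S3]{BM1}. Hence the vertex-stabilisers of any finite-index subgroup of $\Delta$ are transitive on spheres in the first factor. Let $Z$ be the quotient of $T\x T$ by the index--$4$ subgroup of $\Delta$ preserving the bipartitions of both trees.
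\end{proof}

We identify the bottom and left sides of $Z$ with $\theta$, compatibly with the involution, so that their common vertex is $o$.

\subsubsection{The complex}
Let $I=\Z/8\sqcup\{+,-\}$; its elements are called \emph{types}. We declare some unordered pairs of types to be \emph{twisted}. Elements $u,v\in\Z/8$ are twisted if $u-v\notin\{0,\pm1\}$. Even elements are twisted with $+$, and odd elements with $-$. There are no other twisted pairs. We will use the following property.
\begin{enumerate}
\item[$(*)$] If $i\neq k$ and $\{i,k\}\neq\{+,-\}$, there are $u,v\in\Z/8$, both twisted with $k$, such that $u$ is twisted with $i$ and $v$ is not.
\end{enumerate}
Indeed, two distinct arcs of five elements in $\Z/8$ meet, and neither contains the other. Also, such an arc and its complement both contain elements of both parities.

Take a copy $\theta_i$ of $\theta$ for each $i\in I$. Let $D$ be the wedge, at $o$, of $\theta_+\x\theta_-$ and the graphs $\theta_u$ with $u\in\Z/8$. Its universal cover $X$ is essential, irreducible, and not a quasi-line. Each edge of $X$ has a type in $I$ and a label in $\Z/q$. Vertices over $o$ are called \emph{special}, and lifts of $\theta_+\x\theta_-$ are called \emph{plaques}. Each special vertex lies in exactly one plaque.

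The complex $D\x D$ is a union of products of two wedge summands, which only meet along $(D\x o)\cup(o\x D)$. We modify these products as follows.
\begin{itemize}
\item If $u,v\in\Z/8$ are twisted, replace $\theta_u\x\theta_v$ with $Z$.
\item If $u$ is twisted with $\pm$, replace $(\theta_+\x\theta_-)\x\theta_u$ with $Z\x\theta_\mp$, where $Z$ takes the place of $\theta_\pm\x\theta_u$. Do the same for $\theta_u\x(\theta_+\x\theta_-)$.
\end{itemize}
The copies of $Z$ are attached along their bottom and left sides. Call the result $Q$. Its vertex links are those of $D\x D$, with the same decomposition as the join of a horizontal and a vertical part. So $Q$ is nonpositively curved, with universal cover $X\x X$.

By Lemma~\ref{base}(2), the exchange of the factors of $D\x D$ induces an involution of $Q$. Let $\G$ be generated by $\G_0=\pi_1Q$ and a lift of this involution. Then $\G\acts X\x X$ is a cubulation that exchanges the factors.

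Set $\Lambda=\pi_1(D\x o)$ and $\Lambda'=\pi_1(o\x D)$. From now on, $X$ denotes the first factor. The group $\G_0$ acts on it preserving types and special vertices. The subgroup $\Lambda$ acts by deck transformations, and $\Lambda'$ is the stabiliser of the base vertex. Thus $\G_0=\Lambda\Lambda'$. Being vertex-stabilisers in locally finite complexes, $\Lambda$ and $\Lambda'$ are commensurated in $\G_0$. Let $F_\pm=\pi_1\theta_\pm\leq\Lambda$.

\subsubsection{Transitivity}
An edge path in $X$ is \emph{standard} if it does not backtrack, it projects into the wedge of the graphs $\theta_i$, and no maximal run of edges of type $\pm$ is immediately preceded and followed by edges of type $\mp$.

\begin{lem}\label{transitive}
The $\G_0$--stabiliser of a special vertex is transitive on the standard paths from that vertex with any given sequence of types.
\end{lem}
\begin{proof}
It suffices to treat the base vertex. For $u\in\Z/8$, let $F'_u=\pi_1(o\x\theta_u)\leq\Lambda'$. Let $f_u\colon D\to\theta$ preserve the labels of edges whose type is twisted with $u$, and collapse all other edges. The part of $Q$ that replaces $D\x\theta_u$ maps to $Z$, by a map extending $f_u$ and the identity of the left side. So the lift $f_u\colon X\to T$ is $F_u'$--equivariant, where $F'_u$ acts on $T$ as in Lemma~\ref{base}(3). Moreover, $F'_u$ preserves the labels of the edges whose type is not twisted with $u$. An edge at a given vertex is determined by its type and label. Hence an element of $F'_u$ that fixes $f_u(\gamma)$ pointwise also fixes $\gamma$, for any path $\gamma$ from the base vertex.

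We argue by induction on length. Fix a sequence of types and a next type $k$. It is enough to find one standard path $\gamma$ with this sequence whose pointwise stabiliser is transitive on its standard extensions by an edge of type $k$.

Choose $\gamma$ so that the label of each edge differs from that of the most recent earlier edge of every type. This is possible as $q>10$. Then no $f_u(\gamma)$ backtracks, and the last edges of different types in $\gamma$ have different labels.

Let $u$ be twisted with $k$. By Lemma~\ref{base}(3), the stabiliser of $\gamma$ in $F'_u$ is transitive on the edges of type $k$ at the end of $\gamma$, with at most one exception. The exception is the edge with label $\mu_u$, where $\mu_u$ is the label of the last edge of $\gamma$ whose type is twisted with $u$.

Let $e$ be the last edge of $\gamma$ whose type $i$ satisfies $\{i,k\}\neq\{+,-\}$. If there is no such edge, there is no exception. If $i=k$, then $e$ is the last edge of $\gamma$, since the extensions are standard; the exception is then the backtracking edge. If $i\neq k$, take $u,v$ as in~$(*)$. Then $\mu_u$ is the label of $e$, while $\mu_v$ is undefined or is the last label of another type. So the two exceptions differ, and the stabiliser of $\gamma$ is transitive on all $q$ edges.
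\end{proof}

The \emph{$+$--tree} of a special vertex is its component in the union of the edges of type $+$.

\begin{lem}\label{open}
Let $H\leq\G_0$ contain a finite-index subgroup of $\Lambda'$. Suppose that some $g\in H$ translates along a bi-infinite standard path $\alpha$ containing an edge of type $+$. Then, for each special vertex $v\in\alpha$, the special vertices of the $+$--tree of $v$ lie in one $H$--orbit.
\end{lem}
\begin{proof}
Let $x_0,x_1,\dots$ be consecutive vertices of $\alpha$, in either direction, with $x_0$ special. Let $K_j$ be the pointwise stabiliser of $x_0,\dots,x_j$ in $\G_0$. The indices $[K_j:H\cap K_j]$ are finite and non-increasing, hence eventually constant. So, for large $j$,
\[[H\cap K_j:H\cap K_{j+1}]=[K_j:K_{j+1}].\]
By Lemma~\ref{transitive}, the orbit of the edge $x_jx_{j+1}$ under $H\cap K_j$ then contains all edges of the same type at $x_j$, except possibly $x_jx_{j-1}$.

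Now translate by powers of $g$, and use both directions along $\alpha$. We find that, for every vertex $x\in\alpha$, the group $\Stab_H(x)$ is transitive on the edges of type $k$ at $x$ whenever $\alpha$ has such an edge at $x$.

Consecutive special vertices of $\alpha$ are joined by two edges of the same type. So all special vertices of $\alpha$ lie in one $H$--orbit. The $H$--stabilisers of the two endpoints of an edge of $\alpha$ of type $+$ generate a group that is edge-transitive on the corresponding $+$--tree. This proves the conclusion for one special vertex of $\alpha$, and hence for all of them.
\end{proof}

\begin{prop}\label{rigid}
Let $H\leq\G_0$ contain a finite-index subgroup of $\Lambda'$, a nontrivial element $b\in F_-$, and a $\G_0$--conjugate $c$ of a nontrivial element of $F_+$. Then every element of $F_+$ has a positive power in $H$.
\end{prop}
\begin{proof}
Each plaque is a product of two trees, of types $+$ and $-$. The element $b$ preserves the base plaque $\Phi$, acting hyperbolically on its tree of type $-$ and trivially on the other. The element $c$ preserves a plaque $\Phi'$, with the roles of the types reversed.

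If $\Phi'=\Phi$, let $g=c$, and let $\alpha$ be its axis in the $+$--tree of the base vertex. Otherwise, let $\beta$ be a shortest path from $\Phi$ to $\Phi'$, chosen to be standard. Its endpoints $y\in\Phi$ and $y'\in\Phi'$ are special, and its first and last edges have types in $\Z/8$. The concatenation
\[[y,by]\cdot b\beta\cdot b[y',cy']\cdot bc\beta^{-1}\]
joins $y$ to $bcy$. Its first piece has type $-$ and its third has type $+$. Its translates under the powers of $g=bc$ form a bi-infinite standard path $\alpha$.

In both cases, Lemma~\ref{open} applies at a special vertex $v\in\Phi$. The group $F_+$ preserves the $+$--tree of $v$, so $F_+v\subseteq Hv$. As $H$ contains a finite-index subgroup of $\Stab_{\G_0}(v)$, finitely many cosets of $H$ cover $F_+$.
\end{proof}

\subsubsection{Counting orbits}
We use the superrigidity theorem of Chatterji--Fern\'os--Iozzi \cite[Theorem~1.5]{CFI}, in the form given in \cite[Theorem~4.4]{Fio}. Let $\G_1$ be a uniform lattice with dense projections in a product $U_1\x U_2$ of compactly generated, locally compact groups. Let $\G_1$ act essentially on an irreducible, finite-dimensional $\CAT$ cube complex, with no finite orbit in the complex or its visual boundary. Then, on some nonempty invariant median subalgebra, the action extends continuously to $U_1\x U_2$ and factors through $U_1$ or $U_2$.

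\begin{proof}[Proof of Theorem~\ref{counter}]
Suppose that $\G\acts Y$ is a cubulation with one orbit of hyperplanes. Then $Y$ is essential. Let $\G_1\leq\G_0$ be a finite-index subgroup preserving each irreducible factor $Y_j$ of $Y$.

No $Y_j$ is a quasi-line. Otherwise, the $\G_1$--stabiliser of a vertex in the product of the other factors would be a commensurated two-ended subgroup. An infinite-order element of it would be hyperbolic on one of the two copies of $X$, and $\G_1$ would preserve its pair of endpoints. This contradicts Proposition~\ref{CS}.

So superrigidity applies to each action $\G_1\acts Y_j$, with $U_1,U_2$ the closures of the two projections of $\G_1$ to $\Aut(X)$. The groups $\Lambda'\cap\G_1$ and $\Lambda\cap\G_1$ have relatively compact images in $U_1$ and $U_2$ respectively. Thus one of them has bounded orbits in $Y_j$.

Let $\mathcal W$ and $\mathcal W'$ be the sets of hyperplanes of $Y$ with finite orbit under $\Lambda'$ and $\Lambda$ respectively. We have shown that every hyperplane lies in $\mathcal W\cup\mathcal W'$. Both sets are $\G_0$--invariant, because $\Lambda$ and $\Lambda'$ are commensurated. They are disjoint, because $\G_0=\Lambda\Lambda'$ has no finite orbit of hyperplanes. Elements of $\G-\G_0$ exchange them. Hence $\G_0$ is transitive on $\mathcal W$.

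Pick a nontrivial $a\in F_+$ and a hyperplane $w$ that it skewers. Then $w\notin\mathcal W'$, so $w\in\mathcal W$. The group $F_-$ commutes with $a$, so it permutes the finitely many $\langle a\rangle$--orbits of hyperplanes skewered by $a$. A finite-index subgroup of $F_-$ therefore preserves $\langle a\rangle w\cong\Z$, acting on it by translations. As this subgroup is non-abelian, some nontrivial $b\in F_-$ fixes $w$.

Exchanging the roles of $+$ and $-$, we find that a nontrivial element of $F_+$ fixes some hyperplane of $\mathcal W$. By transitivity, a $\G_0$--conjugate $c$ of this element fixes $w$. Proposition~\ref{rigid} now applies to $H=\Stab_{\G_0}(w)$, and shows that a positive power of $a$ fixes $w$. This is impossible, since $a$ skewers $w$.
\end{proof}

\begin{thebibliography}{LLM23}

\bibitem[AH21]{AH} C.~Abbott and M.~Hull. Random walks and quasi-convexity in acylindrically hyperbolic groups. \emph{J. Topol.} 14, 2021. Numbering as in arXiv:1909.10876.

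\bibitem[Ago13]{Agol} I.~Agol. The virtual Haken conjecture. \emph{Doc. Math.} 18, 2013.

\bibitem[AL26]{AL} M.~Amir and N.~Lazarovich. Simple lattices in products of Davis complexes. arXiv:2605.09493.

\bibitem[BF02]{BF} M.~Bestvina and K.~Fujiwara. Bounded cohomology of subgroups of mapping class groups. \emph{Geom. Topol.} 6, 2002.

\bibitem[Bow13]{Bow} B.~Bowditch. Coarse median spaces and groups. \emph{Pacific J. Math.} 261, 2013.

\bibitem[BM00a]{BM1} M.~Burger and S.~Mozes. Groups acting on trees: from local to global structure. \emph{Publ. Math. IH\'ES} 92, 2000.

\bibitem[BM00b]{BM2} M.~Burger and S.~Mozes. Lattices in product of trees. \emph{Publ. Math. IH\'ES} 92, 2000.

\bibitem[CDM11]{CDM} P.-E.~Caprace and T.~De~Medts. Simple locally compact groups acting on trees and their germs of automorphisms. \emph{Transform. Groups} 16, 2011.

\bibitem[CM13]{CM} P.-E.~Caprace and T.~Marquis. Open subgroups of locally compact Kac--Moody groups. \emph{Math. Z.} 274, 2013.

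\bibitem[CS11]{CS} P.-E.~Caprace and M.~Sageev. Rank rigidity for CAT(0) cube complexes. \emph{Geom. Funct. Anal.} 21, 2011.

\bibitem[CFI16]{CFI} I.~Chatterji, T.~Fern\'os and A.~Iozzi. The median class and superrigidity of actions on CAT(0) cube complexes. \emph{J. Topol.} 9, 2016.

\bibitem[DGO17]{DGO} F.~Dahmani, V.~Guirardel and D.~Osin. Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces. \emph{Mem. Amer. Math. Soc.} 245, 2017.

\bibitem[Fio19]{Fio} E.~Fioravanti. Superrigidity of actions on finite rank median spaces. \emph{Adv. Math.} 352, 2019.

\bibitem[FH21]{FH} E.~Fioravanti and M.~Hagen. Deforming cubulations of hyperbolic groups. \emph{J. Topol.} 14, 2021. arXiv:1912.10999.

\bibitem[Hag14]{Hagen} M.~Hagen. Weak hyperbolicity of cube complexes and quasi-arboreal groups. \emph{J. Topol.} 7, 2014.

\bibitem[Hag07]{Haglund} F.~Haglund. Isometries of CAT(0) cube complexes are semi-simple. arXiv:0705.3386.

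\bibitem[HW08]{HW} F.~Haglund and D.~Wise. Special cube complexes. \emph{Geom. Funct. Anal.} 17, 2008.

\bibitem[HW14]{HrW} G.~C.~Hruska and D.~Wise. Finiteness properties of cubulated groups. \emph{Compos. Math.} 150, 2014.

\bibitem[Hug21]{Hughes} S.~Hughes. Graphs and complexes of lattices. arXiv:2104.13728.

\bibitem[LLM23]{LLM} N.~Lazarovich, I.~Levcovitz and A.~Margolis. Counting lattices in products of trees. \emph{Comment. Math. Helv.} 98, 2023.

\bibitem[MS19]{MS} J.~Maher and A.~Sisto. Random subgroups of acylindrically hyperbolic groups and hyperbolic embeddings. arXiv:1701.00253.

\bibitem[Mon06]{Monod} N.~Monod. Superrigidity for irreducible lattices and geometric splitting. \emph{J. Amer. Math. Soc.} 19, 2006.

\bibitem[Osi16]{Osin} D.~Osin. Acylindrically hyperbolic groups. \emph{Trans. Amer. Math. Soc.} 368, 2016.

\bibitem[Rad20]{Radu} N.~Radu. New simple lattices in products of trees and their projections. \emph{Canad. J. Math.} 72, 2020. Numbering as in arXiv:1712.01091.

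\bibitem[Rol98]{Roller} M.~Roller. Poc sets, median algebras and group actions. Preprint, 1998.

\bibitem[Sag95]{Sag95} M.~Sageev. Ends of group pairs and non-positively curved cube complexes. \emph{Proc. London Math. Soc.} 71, 1995.

\bibitem[Sis16]{Sisto} A.~Sisto. Quasi-convexity of hyperbolically embedded subgroups. \emph{Math. Z.} 283, 2016.

\bibitem[Wis12]{Wise-antenna} D.~Wise. Recubulating free groups. \emph{Israel J. Math.} 191, 2012.

\bibitem[Wis21]{Wise-qch} D.~Wise. \emph{The structure of groups with a quasiconvex hierarchy}. Ann. of Math. Stud. 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
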